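\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wo}[1]{\texttt{#1}}

\title{Ternary formulas that characterize $b_3$,\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ochem and Rosenfeld proved that a recurrent ternary word avoids the formula $ABCAB.ABCBA.ACB.BAC$ if and only if,
after a permutation of the letters, it has the same factors as the fixed point $b_3$ of
$\wo{0}\mapsto\wo{012}$, $\wo{1}\mapsto\wo{02}$, $\wo{2}\mapsto\wo{1}$. They obtained the same result for four related formulas.
Both directions of their proof rely on a computer. We give a short proof by hand.
One direction follows a walk in a graph with six vertices and uses only two occurrences of the formula, up to symmetry.
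The other direction is a parity argument that handles all the formulas at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{formula} is a finite list of non-empty words over the \emph{variables} $A,B,C,\dots$
These words are its \emph{fragments}, and they are written with dots between them.
An \emph{occurrence} of a formula in a word $w$ assigns a non-empty word to each variable so that every fragment becomes a factor of $w$.
If there is no occurrence, then $w$ \emph{avoids} the formula. A word avoiding $AA$ is \emph{square-free}.
An infinite word is \emph{recurrent} if each of its factors appears infinitely often,
and two infinite words are \emph{equivalent} if their sets of factors coincide.
We can always extend a factor of a recurrent word on both sides, and we do so without further notice.

Let $\Sigma_3=\{\wo{0},\wo{1},\wo{2}\}$, let $\varphi$ be the morphism
$\wo{0}\mapsto\wo{012}$, $\wo{1}\mapsto\wo{02}$, $\wo{2}\mapsto\wo{1}$, and let $b_3=\wo{012021012102}\cdots$ be its fixed point.
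It is classical that $b_3$ is recurrent, is square-free, and contains neither \wo{010} nor \wo{212}.
These properties also determine its factors.

\begin{theorem}[Thue~\cite{Thue1912}, see~\cite{Ber95}]\label{thm:thue}
If a recurrent square-free word over $\Sigma_3$ contains neither \wo{010} nor \wo{212}, then it is equivalent to $b_3$.
\end{theorem}

Ochem and Rosenfeld~\cite[Theorem 2]{OR19} showed that a single formula can replace these three conditions, up to a permutation of the letters.
Their proof contains two computations. An exhaustive search, which reaches words of length $159$,
forces a certain factor of length $9$ to appear. Cassaigne's algorithm~\cite{Cas94} shows that $b_3$ avoids the formulas.
Their later characterizations of $b_3$ by other formulas~\cite{OR21} rest on the same two kinds of computation,
and we know of no earlier proof by hand.

We remove both computations. From~\cite{OR19}, we keep the reduction to square-free words,
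the use of occurrences in which every variable is a letter, and the final appeal to Theorem~\ref{thm:thue}.
Our main tool is Shur's description~\cite{Shur10} of ternary square-free words by walks in $K_{3,3}$, which builds on Pansiot's encoding~\cite{Pan84}.
It has been applied to letter patterns by Petrova~\cite{Pet16} and to factor complexity by Shallit and Shur~\cite{SS18}.
We prove the few facts about it that we need.

In Section~\ref{sec:fb}, we state and prove the theorem of Ochem and Rosenfeld.
In Section~\ref{sec:b3}, we prove its converse, namely that $b_3$ avoids the formulas.
In Section~\ref{sec:thue}, we recall the standard proof of Theorem~\ref{thm:thue}.
Thus, the only facts that we quote are the classical properties of $b_3$ listed above, and they are needed only for the converse.

\section{Ternary words avoiding $ABCAB.ABCBA.ACB.BAC$}\label{sec:fb}

Let $\sigma_c$ be the permutation of $\Sigma_3$ that swaps the two letters other than $c$.
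The five formulas of~\cite{OR19} are:
\begin{itemize}
 \item $f_b=ABCAB.ABCBA.ACB.BAC$
 \item $f_1=ABCA.BCAB.BCB.CBA$
 \item $f_2=ABCAB.BCB.AC$
 \item $f_3=ABCA.BCAB.ACB.BCB$
 \item $f_4=ABCA.BCAB.BCB.AC.BA$
\end{itemize}

\begin{theorem}[\cite{OR19}]\label{thm:main}
If a recurrent word over $\Sigma_3$ avoids one of $f_b$, $f_1$, $f_2$, $f_3$, $f_4$,
then it is equivalent to $b_3$, $\sigma_0(b_3)$, or $\sigma_2(b_3)$.
\end{theorem}

Each fragment of $f_1,\dots,f_4$ is a factor of a fragment of $f_b$, so a word that avoids one of them avoids $f_b$.
For the rest of this section, $w$ is a recurrent word over $\Sigma_3$ that avoids $f_b$.
It is square-free: a square $uu$ would recur in a factor $uuvuu$ with $v$ non-empty,
and $A\mapsto u$, $B\mapsto u$, $C\mapsto v$ would be an occurrence of $f_b$.

Write $\{a,b,c\}=\Sigma_3$ and consider the palindromes of length $3$ in $w$.
There is at least one, since $w$ is not periodic.
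A palindrome $aba$ is preceded and followed by $c$. Since $bacbac$ is a square, the next palindrome is reached in one of three ways.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Step & Weight & Factor of $w$\\ \hline
$aba\to aca$ & 1 & $abaca$\\ \hline
$aba\to cbc$ & 2 & $abacbc$\\ \hline
$aba\to bab$ & 3 & $abacbab$\\ \hline
\end{tabular}
\end{center}
So the successive palindromes of $w$ form an infinite walk $W$ in the graph of Figure~\ref{fig:graph}.
Every finite subwalk of $W$ spells a factor of $w$, and thus appears infinitely often in $W$.
Permuting the letters preserves the weights and can send any vertex to any other.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\node (p0) at (180:2) {\wo{010}};
\node (p1) at (120:2) {\wo{020}};
\node (p2) at (60:2) {\wo{121}};
\node (p3) at (0:2) {\wo{101}};
\node (p4) at (300:2) {\wo{202}};
\node (p5) at (240:2) {\wo{212}};
\draw[thick] (p0) -- node[above left] {$1$} (p1);
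\draw[thick] (p1) -- node[above] {$2$} (p2);
\draw[thick] (p2) -- node[above right] {$1$} (p3);
\draw[thick] (p3) -- node[below right] {$2$} (p4);
\draw[thick] (p4) -- node[below] {$1$} (p5);
\draw[thick] (p5) -- node[below left] {$2$} (p0);
\draw[dashed] (p0) -- (p3);
\draw[dashed] (p1) -- (p4);
\draw[dashed] (p2) -- (p5);
\end{tikzpicture}
\caption{Shur's graph. The three diagonals of the hexagon have weight $3$.}\label{fig:graph}
\end{figure}

Square-freeness gives three restrictions on $W$.
\begin{enumerate}[(W1)]
 \item No two consecutive steps have weight $1$. They would spell $abacaba$, which extends to $(abac)^2$.
 \item No three consecutive steps have weight $2$. They would spell $(abacbc)^2$.
 \item No suffix of $W$ is a concatenation of copies of at most two closed walks.
 Indeed, every binary word of length $4$ contains a square, so $W$ would follow some closed walk twice in a row, and this gives a square in $w$.
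\end{enumerate}

Each of the next two lemmas uses one occurrence of $f_b$.

\begin{lemma}\label{lem:diagonal}
If $W$ contains the step $aba\to bab$, then $W$ does not visit $aca$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $W$ contains $\wo{020}\to\wo{202}$ and visits \wo{010}.
Then $w$ contains \wo{02012021} and \wo{20102}. Under $A\mapsto\wo{2}$, $B\mapsto\wo{0}$, $C\mapsto\wo{1}$,
the fragments $ABCAB$, $ABCBA$, and $BAC$ become factors of these two words. So $w$ does not contain the image \wo{210} of $ACB$.
This excludes the vertices \wo{121} and \wo{101}, and the step $\wo{202}\to\wo{020}$.

Now the only step leaving \wo{202} is $\wo{202}\to\wo{212}$, and the only step entering \wo{020} is $\wo{010}\to\wo{020}$.
By (W1), the reverses of these two steps are not used.
A step $\wo{010}\to\wo{212}$ would then be both preceded and followed by $\wo{212}\to\wo{010}$, contrary to (W2).
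So $W$ only repeats the cycle $\wo{020}\to\wo{202}\to\wo{212}\to\wo{010}\to\wo{020}$, contrary to (W3).
\end{proof}

\begin{lemma}\label{lem:hexagon}
The walk $W$ contains a step of weight $3$.
\end{lemma}

\begin{proof}
Suppose that $W$ stays on the hexagon. An edge of weight $1$ is \emph{two-way} if $W$ uses it in both directions.
A \emph{turn} at $v$ is a subwalk $u\to v\to u$. We claim that, for every such turn,
\begin{equation}\label{eq:turn}
\text{$u$ lies on a two-way edge and $v$ does not.}
\end{equation}
The edge $uv$ has weight $2$ by (W1). By (W2), the steps just before and just after the turn have weight $1$, so $u$ lies on a two-way edge.
By symmetry, let $u=\wo{202}$ and $v=\wo{101}$, and suppose that the edge between \wo{101} and \wo{121} is two-way.
By (W1), each use of this edge lies between two steps of weight $2$.
So $W$ contains the following subwalks, and $A\mapsto\wo{02}$, $B\mapsto\wo{1}$, $C\mapsto\wo{012}$ is an occurrence of $f_b$.
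\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Subwalk & Factor of $w$ & Fragments\\ \hline
$\wo{202}\to\wo{101}\to\wo{202}$ & \wo{2021012021} & $ABCAB\mapsto\wo{021012021}$\\ \hline
$\wo{202}\to\wo{101}\to\wo{121}\to\wo{020}$ & \wo{20210121020} & $ABCBA\mapsto\wo{021012102}$\\ \hline
$\wo{020}\to\wo{121}$ & \wo{1020121} & $ACB\mapsto\wo{020121}$\\
 & & $BAC\mapsto\wo{102012}$\\ \hline
\end{tabular}
\end{center}
This contradiction proves~\eqref{eq:turn}.

By (W3), $W$ has a turn. So exactly one or two of the three edges of weight $1$ are two-way.
Together with the adjacent edges of weight $2$, they form a path $P$, say with ends $s$ and $t$.
Let $Q$ be the other path between $s$ and $t$ on the hexagon.
By~\eqref{eq:turn}, $W$ turns only at $s$ or $t$, so a suffix of $W$ consists of complete traversals of $P$ and $Q$.
Since $Q$ contains an edge of weight $1$ that is not two-way, we may assume that $Q$ is never traversed from $s$ to $t$.
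Thus, $W$ always goes from $s$ to $t$ along $P$ and comes back along $P$ or $Q$. This contradicts (W3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:hexagon}, we can permute the letters so that $W$ contains $\wo{020}\to\wo{202}$.
We now apply Lemma~\ref{lem:diagonal} four times. First, $W$ does not visit \wo{010}.
Suppose that it visits \wo{212}. Since it visits \wo{202} and \wo{212}, it contains neither $\wo{212}\to\wo{121}$ nor $\wo{202}\to\wo{020}$.
So \wo{212} is followed by \wo{202}, and (W1) forces the subwalk
$$\wo{121}\to\wo{212}\to\wo{202}\to\wo{101}.$$
But the step $\wo{121}\to\wo{212}$ excludes the vertex \wo{101}, a contradiction.

Hence, before the permutation, $w$ contained neither $aba$ nor $cbc$ for some $\{a,b,c\}=\Sigma_3$.
According to whether $b$ is \wo{1}, \wo{2}, or \wo{0}, Theorem~\ref{thm:thue} applies to $w$, $\sigma_0(w)$, or $\sigma_2(w)$.
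\end{proof}

\section{Five formulas avoided by $b_3$}\label{sec:b3}

\begin{theorem}[\cite{OR19}]\label{thm:converse}
The word $b_3$ avoids $f_1$, $f_2$, $f_3$, and $f_4$, and therefore $f_b$.
\end{theorem}

By symmetry, this extends to $\sigma_0(b_3)$ and $\sigma_2(b_3)$.

The gap between two consecutive letters $xy$ is a \emph{descent} if $x>y$ and an \emph{ascent} if $x<y$. We call this the \emph{direction} of the gap.
(The directions in $b_3$ spell the Thue--Morse word, but we do not need this.)
In $b_3$, every \wo{1} is the middle of \wo{012} or \wo{210}. So the direction changes exactly at the letters \wo{0} and \wo{2}.
We say that a factor \emph{flips} if its total number of letters \wo{0} and \wo{2} is odd,
that is, if the gaps just before and just after it have opposite directions.
Positions are numbered from $0$, and the position of a factor is that of its first letter.
We need four observations about $b_3$.

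\begin{enumerate}[(B1)]
 \item A non-empty factor $X\ne\wo{1}$ determines the directions of the gaps just before and just after it.
 Indeed, $X$ contains \wo{0}, which always follows a descent, or \wo{2}, which always follows an ascent.
 \item The letter \wo{1} appears only at odd positions.
 Indeed, the word between two consecutive letters \wo{1} is binary and square-free, so its length is $1$, $2$, or $3$.
 It is not $2$, since \wo{1021} and \wo{1201} extend to the squares \wo{210210} and \wo{012012}.
 \item A factor that flips and appears at positions of both parities is a single letter.
 Indeed, it contains no \wo{1} by (B2), so it is \wo{0}, \wo{2}, \wo{020}, or \wo{202}.
 The last two are always preceded by \wo{1}, so their positions are even.
 \item In the factorization $b_3=\varphi(b_3)$, the boundaries between the blocks \wo{012}, \wo{02}, \wo{1} are exactly the descents.
 Indeed, the blocks are increasing, and two adjacent blocks meet in \wo{20}, \wo{21}, or \wo{10}.
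\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that $b_3$ contains an occurrence of $f\in\{f_1,f_2,f_3,f_4\}$. We identify the variables with their images and choose $|ABC|$ minimal.
Whatever $f$ is, $b_3$ contains $ABCA$, $BCAB$, $BCB$, and at least one of $AC$ and $CBA$.
At most one variable equals \wo{1}, since any two of them are adjacent in $ABCA$.
Let us show that no variable flips. We assume the contrary and distinguish two cases.

\medskip
\emph{Case $B\ne\wo{1}$.} By (B1), the factors $BCB$ and $BCAB$ show that neither $BC$ nor $BCA$ flips.
So $A$ does not flip, and both $B$ and $C$ flip.
Let $d$ be the direction between $B$ and $C$. By (B1), it is the direction after every $B$ and before every $C$.
So $A$ is next to a gap with direction $d$ in $AC$ or $CBA$, whereas both gaps around $A$ in $CAB$ have the opposite direction.
By (B1), $A=\wo{1}$.

Now $|BC|$ is odd, by (B2) applied to $ABCA$. Then $BCB$ and (B3) give $|B|=1$, so that $|C|$ is even.
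Since $A$ is always at an odd position, $C$ is at an odd position in $ABC$ and at an even position in $AC$ or $CBA$.
This contradicts (B3).

\medskip
\emph{Case $B=\wo{1}$.} Then $A\ne\wo{1}$, and $ABCA$ shows that $ABC$ does not flip. So both $A$ and $C$ flip.
By (B2) applied to $BCB$ and $BCAB$, $|C|$ is odd and $|A|$ is even.
Thus, $A$ is at an odd position in $AB$, and (B3) implies that all its positions are odd.
This rules out $BA$ and $ACB$, where its position would be even. So $f=f_2$.

Now $C$ is at an odd position in $AC$ and at an even position in $BC$, so $C$ is a letter by (B3).
The letter before a \wo{1} determines the letter after it, so $AB$ is always followed by $C$.
Hence the fragment $ABCAB$ extends to the square $(ABC)^2$, a contradiction.

\medskip
So no variable flips. Wherever a fragment appears, the gaps before, between, and after its variables thus have a common direction.
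By (B1), this direction is the same for all fragments, because every fragment contains a variable different from \wo{1},
and all the variables appear together in $ABCA$.
The word $\sigma_1(b_3)$ is equivalent to $b_3$ by Theorem~\ref{thm:thue}, and $\sigma_1$ reverses the directions.
So, applying $\sigma_1$ to $A$, $B$, and $C$ if necessary, we may assume that these gaps are descents.

By (B4), the variables then consist of whole blocks in every fragment.
Since $\varphi$ is injective, there are unique words $A'$, $B'$, $C'$ with images $A$, $B$, $C$ under $\varphi$,
and they form an occurrence of $f$ in $b_3$.
Some block has length at least $2$, as $b_3$ does not contain \wo{11}. So $|A'B'C'|<|ABC|$, which contradicts minimality.
\end{proof}

\section{A proof of Thue's characterization}\label{sec:thue}

For completeness, we give the usual argument for Theorem~\ref{thm:thue}.
Say that an infinite word over $\Sigma_3$ is \emph{good} if it is square-free and contains neither \wo{010} nor \wo{212}.

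Cut a good word at its descents. Every piece but the first is an increasing word between two descents.
So it is not \wo{0} or \wo{2}, and it is not \wo{01} or \wo{12}, which would create \wo{010} or \wo{212}.
Thus, a suffix of our word is $\varphi(y)$ for some word $y$, which must be square-free.
Moreover, $y$ contains neither \wo{010} nor \wo{02120}, because $\varphi(\wo{010})$ contains \wo{2020} and $\varphi(\wo{02120})$ contains \wo{210210}.
So $y$ is good once its first letter is removed.

Let $w$ be good and recurrent. By induction, for every $n$, some suffix of $w$ is $\varphi^n(y_n)$ with $y_n$ good.
Since $y_n$ is square-free, it contains \wo{0}. So $w$ contains every $\varphi^n(\wo{0})$, and thus every factor of $b_3$.
Conversely, a factor of $w$ appears in each of these suffixes by recurrence.
For $n$ large enough, it is therefore a factor of $\varphi^n(ab)$ for some letters $a\ne b$.
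The prefix \wo{0120210} of $b_3$ contains all six such words $ab$, so $\varphi^n(ab)$ is a factor of $b_3$. \qed

\end{document}
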